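\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\StdFill}{\mathsf{StdFill}}
\newcommand{\StdTab}{\mathsf{StdTab}}
\newcommand{\SPCT}{\mathsf{SPCT}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title[Diagram supermodules via a filtration]{Diagram supermodules via a filtration of the regular $0$-Hecke module}
\author{Claude}
\date{Autonomous unpublished manuscript}
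\keywords{$0$-Hecke algebra, $0$-Hecke-Clifford algebra, ascent-compatibility, peak functions}

\begin{abstract}
We give a short proof of Searles' theorem that an ascent-compatible family of tableaux carries a $0$-Hecke module and a $0$-Hecke-Clifford supermodule, whose characteristics record the descents and peaks of the tableaux. We filter the regular module by the number of attacking inversions and find the diagram module inside the associated graded module. No relation has to be checked on the family, and no Clifford computation is needed. The argument also proves the extension to all Coxeter groups due to Defant and Searles.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$0$-Hecke algebra} $H_n(0)$ plays the part for quasisymmetric functions that the symmetric group plays for symmetric functions. The \emph{quasisymmetric characteristic} of Duchamp, Krob, Leclerc and Thibon \cite{DKLT} sends its simple modules to Gessel's fundamental quasisymmetric functions \cite{Gessel}. Adjoining Clifford generators gives the \emph{$0$-Hecke-Clifford algebra} $HCl_n(0)$. Bergeron, Hivert and Thibon \cite{BHT} related its supermodules in the same way to Stembridge's peak functions \cite{Stembridge}, by a map now called the \emph{peak characteristic}.

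Searles \cite{Searles} found a single condition on a family of tableaux, \emph{ascent-compatibility}, under which the family spans an $H_n(0)$-module and so induces an $HCl_n(0)$-supermodule. His main theorem \cite[Theorems 3.5, 3.12 and 3.13]{Searles} constructs these \emph{diagram modules} and computes both characteristics. Among its consequences is the answer to a question of Jing and Li \cite{JL} on quasisymmetric Schur $Q$-functions.

The proofs we know of verify the defining relations of $H_n(0)$ on the family itself. In \cite{Searles} the braid relation is split into seven cases, most with subcases, and the peak characteristic is then derived from twelve formulas for the induced action. Defant and Searles \cite[Theorem 3.1]{DS} gave a shorter verification, valid in every Coxeter group. It follows alternating words through a dihedral coset and analyzes the step at which they stall or vanish. Kim and Searles \cite{KS} appeal to the same argument for right modules.

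In this paper we replace the verification by one observation. The $0$-Hecke operators on the set of \emph{all} fillings of a diagram sort adjacent letters, and never destroy an inversion. So for any set $A$ of pairs of boxes, the number of inversions lying in $A$ defines a filtration by submodules. Passing to the associated graded module turns exactly the exchanges of pairs in $A$ into zero. Ascent-compatibility says that this is the desired action when $A$ is the set of attacking pairs. The peak characteristic then follows from the quasisymmetric one because induction is exact.

The closest precedents concern special families. Duchamp, Hivert and Thibon \cite[Section 3.9]{DHT} construct their poset modules by way of submodules of the regular module. Jung, Kim, Lee and Oh \cite{JKLO} embed weak Bruhat interval modules in the regular module; see also \cite{HNT}. The description of the regular module by sorting operators is classical (see, e.g., \cite{HT}), and the composition series we use is that of \cite{Searles}. Exactness of induction is standard, and the link between induction and the passage from descents to peaks is treated in \cite{BHT, Li}. Our contribution is the filtration by attacking inversions, which handles all ascent-compatible families at once, including those that are not convex in weak order.

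Section~\ref{sec:background} states the background we use, and Section~\ref{sec:modules} contains the whole proof. Section~\ref{sec:Q} recovers the answer to the question of Jing and Li. Section~\ref{sec:variants} treats descent-compatible families and arbitrary Coxeter groups. No result of \cite{Searles} or \cite{DS} is assumed.

\section{Background}\label{sec:background}

\subsection{Quasisymmetric functions and peak functions}
Fix $n\ge 1$ and write $[n]=\{1,\ldots,n\}$. We index functions and modules by subsets of $[n-1]$, in place of the corresponding compositions of $n$. For $I\subseteq[n-1]$, the \emph{fundamental quasisymmetric function} is
\[
F_I=\sum_{\substack{1\le j_1\le\cdots\le j_n\\ j_i<j_{i+1}\text{ for }i\in I}}x_{j_1}\cdots x_{j_n}.
\]
Put $\Peak(I)=\{i\in I: i>1,\ i-1\notin I\}$. The \emph{peak function} of a set $P=\Peak(I)$ is $K_P=2^{|P|+1}\sum_J F_J$, summed over those $J\subseteq[n-1]$ for which $P$ lies in the symmetric difference of $J$ and $J+1$.

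\subsection{$0$-Hecke and $0$-Hecke-Clifford algebras}
The $\C$-algebra $H_n(0)$ has generators $\pi_1,\ldots,\pi_{n-1}$ and relations
\begin{equation}\label{eqn:relations}
\pi_i^2=-\pi_i,\qquad \pi_i\pi_j=\pi_j\pi_i\ \ (|i-j|\ge2),\qquad \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1}.
\end{equation}
For $I\subseteq[n-1]$, let $\mathbf F_I$ be the one-dimensional module on which $\pi_i$ acts by $-1$ for $i\in I$ and by $0$ for $i\notin I$. The quasisymmetric characteristic $ch$ is additive on short exact sequences of finite-dimensional modules, and $ch([\mathbf F_I])=F_I$ \cite{DKLT}.

The superalgebra $HCl_n(0)$ has even generators $\pi_i$ satisfying \eqref{eqn:relations} and odd generators $c_1,\ldots,c_n$. The remaining relations are $c_j^2=-1$, $c_jc_k=-c_kc_j$ for $j\ne k$, and
\[
\pi_ic_j=c_j\pi_i\ \ (j\ne i,i+1),\qquad \pi_ic_i=c_{i+1}\pi_i,\qquad (\pi_i+1)c_{i+1}=c_i(\pi_i+1).
\]
For $X\subseteq[n]$, let $c_X$ be the product of the $c_j$ with $j\in X$, in increasing order of $j$. For an $H_n(0)$-module $\bN$, regarded as purely even, set
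\[
\Ind\bN=HCl_n(0)\otimes_{H_n(0)}\bN.
\]
We need two facts from \cite[Section 5]{BHT}, both of which are also taken as given in \cite{Searles}.
\begin{enumerate}
\item[(C1)] The elements $c_X\pi_w$, for $X\subseteq[n]$ and $w\in\mathfrak S_n$, form a basis of $HCl_n(0)$, where $\{\pi_w\}$ is the usual basis of $H_n(0)$. Thus $HCl_n(0)$ is a free right $H_n(0)$-module with basis $\{c_X\}$.
\item[(C2)] The peak characteristic $\widetilde{ch}$ is additive on short exact sequences of finite-dimensional supermodules, and $\widetilde{ch}([\Ind\mathbf F_I])=K_{\Peak(I)}$.
\end{enumerate}

\section{Diagram modules from a filtration}\label{sec:modules}

\subsection{Ascent-compatibility and the $0$-Hecke action}
Let $D$ be a diagram of $n$ boxes with a total order on the boxes, the \emph{reading order}. We name the boxes $1,\ldots,n$ in this order. Let $\StdFill(D)$ be the set of bijective fillings of $D$ by $1,\ldots,n$. Write $T(r)$ for the entry of $T$ in box $r$, so that $T^{-1}(i)$ is the box containing $i$. Exchanging the entries $i$ and $i+1$ of $T$ gives the filling $s_iT$.

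Call $i\in[n-1]$ a \emph{descent} of $T$ if $T^{-1}(i)>T^{-1}(i+1)$. Otherwise $i$ is an \emph{ascent in positions} $(T^{-1}(i),T^{-1}(i+1))$. Let $\Des(T)$ be the set of descents, let $\Peak(T)=\Peak(\Des(T))$, and let
\[
\Inv(T)=\{(r,s): r<s \text{ and } T(r)>T(s)\}.
\]
Every other entry compares with $i$ as it does with $i+1$. Hence, if $i$ is an ascent of $T$ in positions $(r,s)$, then
\begin{equation}\label{eqn:inv}
\Inv(s_iT)=\Inv(T)\sqcup\{(r,s)\}.
\end{equation}

\begin{definition}[{\cite[Definition 3.2]{Searles}}]
Let $\StdTab(D)\subseteq\StdFill(D)$. An ascent $i$ of $T\in\StdTab(D)$ is \emph{attacking} if $s_iT\notin\StdTab(D)$, and \emph{nonattacking} otherwise. The family is \emph{ascent-compatible} if any two ascents of its members that lie in the same positions are both attacking or both nonattacking.
\end{definition}

Let $\bN_{\StdTab(D)}$ be the vector space with basis $\StdTab(D)$, equipped with the operators
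\begin{equation}\label{eqn:action}
\pi_iT=\begin{cases}
-T&\text{if $i$ is a descent of $T$,}\\
0&\text{if $i$ is an attacking ascent of $T$,}\\
s_iT&\text{if $i$ is a nonattacking ascent of $T$.}
\end{cases}
\end{equation}
Write $\bV=\bN_{\StdFill(D)}$ for the case of all fillings, where no ascent is attacking. This is the familiar left regular module of $H_n(0)$. To keep the argument self-contained, we recall why it is a module.

\begin{lemma}\label{lem:regular}
The operators $\pi_i$ on $\bV$ satisfy \eqref{eqn:relations}.
\end{lemma}
\begin{proof}
Let $p_iT=T$ if $i\in\Des(T)$ and $p_iT=s_iT$ otherwise. On the word $T^{-1}(1)\cdots T^{-1}(n)$, the map $p_i$ sorts the $i$th and $(i+1)$st letters into decreasing order. So $p_i^2=p_i$, and $p_i$ commutes with $p_j$ when $|i-j|\ge2$. Both $p_ip_{i+1}p_i$ and $p_{i+1}p_ip_{i+1}$ sort the same three letters into decreasing order, so they are equal. Therefore the linear operators $-p_i$ satisfy \eqref{eqn:relations}. By \eqref{eqn:inv}, the change of signs $T\mapsto(-1)^{|\Inv(T)|}T$ conjugates $-p_i$ to $\pi_i$.
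\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{Searles}}]\label{thm:action}
If $\StdTab(D)$ is ascent-compatible, then \eqref{eqn:action} makes $\bN_{\StdTab(D)}$ an $H_n(0)$-module.
\end{theorem}
\begin{proof}
Let $A$ be the set of positions $(r,s)$ of attacking ascents of members of $\StdTab(D)$. For every $T\in\StdFill(D)$ put $d(T)=|\Inv(T)\cap A|$, and let
\[
\bV_k=\operatorname{span}\{T\in\StdFill(D): d(T)\ge k\}.
\]
By \eqref{eqn:inv}, exchanging an ascent raises $d$ by one if its positions lie in $A$, and preserves $d$ otherwise. So each $\bV_k$ is a submodule of $\bV$. The module $\bigoplus_{k\ge0}\bV_k/\bV_{k+1}$ has a basis consisting of the classes $\overline T=T+\bV_{d(T)+1}$, and
\[
\pi_i\overline T=\begin{cases}
-\overline T&\text{if $i$ is a descent of $T$,}\\
0&\text{if $i$ is an ascent of $T$ whose positions lie in $A$,}\\
\overline{s_iT}&\text{if $i$ is any other ascent of $T$.}
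\end{cases}
\]
By ascent-compatibility, an ascent of $T\in\StdTab(D)$ is attacking exactly when its positions lie in $A$. Hence the $\overline T$ with $T\in\StdTab(D)$ span a submodule, and the action on it is \eqref{eqn:action}.
\end{proof}

\begin{example}
Take $n=3$, write fillings as their reading words $T(1)T(2)T(3)$, and let $\StdTab(D)=\{123,132,321\}$. This family is ascent-compatible, with $A=\{(1,2),(1,3)\}$. It is not convex in left weak order, since it omits $231$. The layers $d=0,1,2$ have bases $\{123,132\}$, $\{213,231\}$ and $\{312,321\}$. The diagram module is the direct sum of the whole first layer and the submodule of the last layer spanned by $321$.
\end{example}

\subsection{The two characteristics}
For an ascent-compatible family, the \emph{diagram supermodule} is $\widetilde\bN_{\StdTab(D)}=\Ind\bN_{\StdTab(D)}$. By (C1), it has basis $\{c_X\otimes T: X\subseteq[n],\ T\in\StdTab(D)\}$.

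\begin{theorem}[{\cite[Theorems 3.12 and 3.13]{Searles}}]\label{thm:char}
If $\StdTab(D)$ is ascent-compatible, then
\begin{align*}
ch([\bN_{\StdTab(D)}])&=\sum_{T\in\StdTab(D)}F_{\Des(T)},\\
\widetilde{ch}([\widetilde\bN_{\StdTab(D)}])&=\sum_{T\in\StdTab(D)}K_{\Peak(T)}.
\end{align*}
\end{theorem}
\begin{proof}
List the family as $T_1,\ldots,T_m$, with $|\Inv(T_k)|$ weakly decreasing, and let $\bN_k$ be the span of $T_1,\ldots,T_k$. By \eqref{eqn:inv} and \eqref{eqn:action}, $\pi_iT_k$ equals $-T_k$ if $i\in\Des(T_k)$ and lies in $\bN_{k-1}$ otherwise. So there are exact sequences of modules
\[
0\longrightarrow\bN_{k-1}\longrightarrow\bN_k\longrightarrow\mathbf F_{\Des(T_k)}\longrightarrow0\qquad(1\le k\le m),
\]
which give the first formula. By (C1) they remain exact after applying $\Ind$, and then (C2) gives the second.
\end{proof}

This completes the proof of the main theorem of \cite{Searles}.

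\begin{remark}
The proof of Theorem~\ref{thm:action} also gives structural information. Grouping the tableaux by the value of $d$ writes every diagram $0$-Hecke module as a direct sum of subquotients of the regular module.
\end{remark}

\section{Quasisymmetric Schur $Q$-functions}\label{sec:Q}

A \emph{peak composition} is a composition in which every part before the last is at least $2$. Let $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ be a peak composition of $n$, drawn as left-justified rows of lengths $\alpha_1,\ldots,\alpha_\ell$ from the bottom up. The set $\SPCT(\alpha)$ of \emph{standard peak composition tableaux} \cite{JL} consists of the standard fillings that increase along rows and up the first column, and in which the entries $1,\ldots,k$ occupy the diagram of a peak composition for every $k$. Read each column upwards, taking the columns from left to right. Kantarc{\i} O{\u g}uz \cite[Theorem 3.9]{Oguz} proved that the quasisymmetric Schur $Q$-function of Jing and Li is
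\begin{equation}\label{eqn:Q}
\widetilde Q_\alpha=\sum_{T\in\SPCT(\alpha)}K_{\Peak(T)}.
\end{equation}

\begin{corollary}[{\cite[Theorem 4.7]{Searles}}]
The family $\SPCT(\alpha)$ is ascent-compatible, and $\widetilde{ch}([\widetilde\bN_{\SPCT(\alpha)}])=\widetilde Q_\alpha$.
\end{corollary}
\begin{proof}
Place the entries of a filling with increasing rows in the order $1,2,\ldots,n$. The remaining conditions say that row $j+1$ is begun only after row $j$ has two entries. So $\SPCT(\alpha)$ is the set of increasing fillings for a partial order on the boxes: each row is a chain, and the second box of row $j$ precedes the first box of row $j+1$. For such a filling $T$, the filling $s_iT$ is increasing exactly when the boxes containing $i$ and $i+1$ are incomparable. This depends only on the two boxes, so the family is ascent-compatible. Now apply Theorem~\ref{thm:char} and \eqref{eqn:Q}.
\end{proof}

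In particular, $\bN_{\SPCT(\alpha)}$ is a left-module version of a poset module of \cite{DHT}.

\section{Two variants}\label{sec:variants}

\subsection{Descent-compatible families}
In \cite[Section 7.1]{Searles}, the terms \emph{attacking} and \emph{descent-compatible} are defined for descents just as above for ascents. The idempotent generators $\hat\pi_i=\pi_i+1$ of $H_n(0)$ are then made to act on a descent-compatible family as follows: $\hat\pi_iT$ is $T$ at an ascent, $0$ at an attacking descent, and $s_iT$ at a nonattacking descent.

That this is an action follows from Theorem~\ref{thm:action}. Reversing the reading order makes the family ascent-compatible. The negatives of the resulting operators \eqref{eqn:action} are idempotents satisfying the commutation and braid relations, and $T\mapsto(-1)^{|\Inv(T)|}T$ conjugates them to the $\hat\pi_i$. Listing the tableaux with $|\Inv(T)|$ weakly increasing, for the original reading order, gives composition factors $\mathbf F_{\Des(T)}$. So both formulas of Theorem~\ref{thm:char} hold for these modules too.

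\subsection{Arbitrary Coxeter groups}
Let $(W,S)$ be a Coxeter system, finite or not, with length function $\ell$. The algebra $H_W(0)$ has generators $\pi_s$ for $s\in S$, subject to $\pi_s^2=-\pi_s$ and the braid relations of $W$. Call $s$ an \emph{ascent} of $w$ \emph{at the reflection} $w^{-1}sw$ if $\ell(sw)>\ell(w)$, and a \emph{descent} of $w$ otherwise. For $Y\subseteq W$, an ascent $s$ of $w\in Y$ is \emph{attacking} if $sw\notin Y$. As in \cite{DS}, $Y$ is \emph{ascent-compatible} if any two ascents of its members at the same reflection are both attacking or both nonattacking.

Two textbook facts take the place of Lemma~\ref{lem:regular} and \eqref{eqn:inv}. First, $H_W(0)$ acts on $\C W$ by $\pi_sw=-w$ at a descent and $\pi_sw=sw$ at an ascent \cite[Theorem 7.1]{Humphreys}. Second, the set $\Inv(w)$ of reflections $t$ with $\ell(wt)<\ell(w)$ is finite, and $\Inv(sw)=\Inv(w)\sqcup\{w^{-1}sw\}$ when $s$ is an ascent of $w$ \cite[Sections 1.3 and 1.4]{BB}.

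\begin{theorem}[{\cite[Theorem 3.1]{DS}}]
Let $Y\subseteq W$ be ascent-compatible. Then $H_W(0)$ acts on $\C Y$, with $\pi_sw$ equal to $-w$ at a descent, $0$ at an attacking ascent, and $sw$ at a nonattacking ascent.
\end{theorem}
\begin{proof}
Let $A$ be the set of reflections at which some member of $Y$ has an attacking ascent. By the two facts above, the spans of the sets $\{w\in W:|\Inv(w)\cap A|\ge k\}$ filter $\C W$ by submodules. In the associated graded module, $\pi_s\overline w$ is $-\overline w$ at a descent, $0$ at an ascent whose reflection lies in $A$, and $\overline{sw}$ at any other ascent. By ascent-compatibility, the $\overline w$ with $w\in Y$ span a submodule with the stated action.
\end{proof}

\end{document}
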